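\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ok}{\cO_K}
\newcommand{\zlt}{Z_{\mathrm{LT}}}
\newcommand{\zok}{Z_{\ok}}
\newcommand{\rhob}{\overline{\rho}}
\newcommand{\bbra}[1]{\llbracket #1\rrbracket}
\newcommand{\ppar}[1]{(\!(#1)\!)}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Gal}{Gal}
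\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\res}{res}

\title{Residues on Lubin--Tate annuli and\\ a mod $p$ representation of the mirabolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime and $K$ the unramified quadratic extension of $\Q_p$. Breuil, Herzig, Hu, Kozio\l, Morra, Schraen and Shin attach a representation of $\smatr{K^\times}{K}{0}{1}$ to every two-dimensional mod $p$ representation of $\Gal(\overline K/K)$, and show for $p>2$ that it is smooth and infinite-dimensional. We give a short proof of their theorem, valid for all $p$, by comparing Laurent coefficients along a chain of annuli.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $p$ be a prime, $K$ the unramified quadratic extension of $\Q_p$, and $q:=p^2$. Fix a continuous representation $\rhob:\Gal(\overline K/K)\to\GL_2(\F)$, where $\F$ is a sufficiently large finite extension of $\F_q$. The mod $p$ cohomology of Shimura curves provides representations $\pi$ of $\GL_2(K)$ which are expected to depend on $\rhob$ alone. Over $\Q_p$ the corresponding statement is known (\cite{Colmez}, \cite{Emerton}), and the restriction of $\pi$ to the mirabolic subgroup can be read off from a $(\varphi,\Gamma)$-module. For $K$, a purely local candidate for the restriction to $P:=\smatr{K^\times}{K}{0}{1}$ of the supersingular part of $\pi$ was proposed in \cite{Local}. The main theorem of that paper says that the candidate is smooth and infinite-dimensional. This note gives a simpler proof of it.

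We first describe the candidate. Write $\F\bbra{\ok}=\F\bbra{Y_0,Y_1}$, where $Y_i:=\sum_{\lambda\in\F_q^\times}\lambda^{-p^i}u_{[\lambda]}$ and $u_b\in\F\bbra{\ok}$ is the group element attached to $b\in\ok$. Let $\Lambda:=\F\bbra{Y_0^{p^{-\infty}},Y_1^{p^{-\infty}}}$ and let $T_0,T_1$ be two copies of the Lubin--Tate variable $T$. Following Fargues \cite{Fargues}, the paper \cite{BHHMS} studies a morphism of perfectoid spaces
\[
m:\ \zlt:=\Spa\F\ppar{T_0^{p^{-\infty}}}\times_{\Spa\F}\Spa\F\ppar{T_1^{p^{-\infty}}}\ \longrightarrow\ \zok:=\Spa\Lambda\setminus V(Y_0,Y_1).
\]
It is equivariant for the product map $(K^\times)^2\rtimes S_2\to K^\times$. We denote the kernel of this map by $G$ and put $\gamma:=(p,p^{-1})\in G$. The space $\zok$ is covered by the two affinoids $U_i:=\{|Y_{1-i}|\le|Y_i|\ne0\}$, $i\in\{0,1\}$, and $A_\infty$ denotes the ring of functions on $U_0\cap U_1$.

The representation $\rhob$ gives an equivariant vector bundle $\cF$ on $\zlt$ (see \S~\ref{sec:reminder}), and hence an $A_\infty$-module
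\[
D:=H^0(m^{-1}(U_0\cap U_1),\cF)^G .
\]
In \cite{Local} these are called $\cF_{\rhob}^{\mathrm{ss}}$ and $D_{A_\infty}^{\otimes}(\rhob)^{\mathrm{ss}}$. The Mayer--Vietoris sequence of the covering gives a connecting map $\delta$, and the candidate is the image of the composition
\begin{equation}\label{eq:partial}
\partial:\ D\xrightarrow{\ \delta\ }H^1_{\mathrm{cts}}(G,H^0(\zlt,\cF))\xrightarrow{\ \res\ }H^1(\gamma^{\Z},H^0(\zlt,\cF))^G .
\end{equation}

\begin{thm}\label{thm:main}
The image of $\partial$ is a smooth representation of $P$ of infinite dimension over $\F$. It is divisible by $Y_0$ and by $Y_1$, and its $(Y_0,Y_1)$-torsion is unbounded.
\end{thm}

For $p>2$ this is \cite[Thm.~1.5]{Local} (Theorem 4.3.1 and Corollary 4.3.4 there). The hard part is to see that $\partial\ne0$. In \cite{Local} this is done by contradiction. Derived completeness of continuous cohomology groups reduces the problem to \cite[Thm.~4.5.1]{Local}, whose proof uses Newton polygons, new pro-\'etale torsors over subsets of $U_0$, and the open mapping theorem. We need none of this, because we can name elements that $\partial$ does not kill.

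\begin{thm}\label{thm:explicit}
If $s\in D$ is nonzero, then $\partial\big((Y_0Y_1)^{-N}s\big)\ne0$ for every sufficiently large integer $N$.
\end{thm}

The proof has two steps. The space $m^{-1}(U_0\cap U_1)$ is a disjoint union of circles $C_n$, $n\in\Z$, and the annuli joining consecutive circles lie alternately over $U_0$ and $U_1$:
\[
\cdots\ C_{-1}\ \overset{U_1}{\rule[0.5ex]{3em}{0.4pt}}\ C_0\ \overset{U_0}{\rule[0.5ex]{3em}{0.4pt}}\ C_1\ \overset{U_1}{\rule[0.5ex]{3em}{0.4pt}}\ C_2\ \cdots
\]
An element of $D$ has a Laurent expansion on each circle, whereas a section on an annulus has the same expansion at both ends. The first step deduces that, for an element of $\ker\partial$, the coefficients of any monomial of negative degrees on the various circles have alternating sum zero (Proposition~\ref{prop:residue}). The second step shows that a leading monomial of $(Y_0Y_1)^{-N}s$ on $C_0$ occurs on no other circle, so that this sum is nonzero. It comes down to the inequality $p^n+p^{-n}>2$ for $n\ne0$ (\S~\ref{sec:nonzero}).

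The first step imitates the classical residue theorem on a Tate curve, here $\zlt/\gamma^{\Z}$. The use of negative powers of $Y_0Y_1$ is suggested by the computation for the trivial bundle in \cite[\S~4.4]{Local}. Two auxiliary arguments are also adapted from earlier work: Lemma~\ref{lem:leading} is a variant of \cite[Lemma~2.9.2]{BHHMS}, and Lemma~\ref{lem:open} uses the telescoping series of \cite[Lemma~4.2.1]{Local}. We prove both in full, and we assume no result of \cite{Local}. The facts that we take from \cite{BHHMS} are stated in \S~\ref{sec:reminder}. Whether the image of $\partial$ is related to $\pi$ is not addressed here.

\section{The space \texorpdfstring{$\zlt$}{Z\_LT} as a chain of annuli}

We make $\cF$ and $\partial$ explicit, and locate the annuli of $\zlt$ with respect to $U_0$ and $U_1$.

\subsection{Reminder on \texorpdfstring{$m$, $\cF$ and $\partial$}{m, F and the connecting map}}\label{sec:reminder}

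We collect the definitions and the known results that will be used.

Each factor of $(K^\times)^2$ acts $\F$-linearly on its own variable $T_i$, with $\ok^\times$ acting by the Lubin--Tate action and $p$ by $\varphi_q:T_i\mapsto T_i^q$. The nontrivial element $\tau\in S_2$ exchanges $T_0$ and $T_1$. On $\Lambda$, the element $p\in K^\times$ acts by $\varphi:Y_i\mapsto Y_{1-i}^p$, and $a\in\ok^\times$ sends $Y_i$ into $\F^\times Y_i+(Y_0,Y_1)^2$. So $p$ exchanges $U_0$ and $U_1$, while $\ok^\times$ preserves each of them. Through $m$, we regard elements of $\Lambda$ as $G$-invariant elements of $\F\bbra{T_0^{p^{-\infty}},T_1^{p^{-\infty}}}$.

We use three facts from \cite{BHHMS}.
\begin{enumerate}
\item[(A)] (\cite[\S\S~2.3, 2.4]{BHHMS}.) One has $\F\bbra{\ok}=\F\bbra{X_0,X_1}$ for variables $X_i$ such that
\[
\varphi(X_i)=X_{1-i}^p,\qquad Y_i\in\F^\times X_i+(X_0,X_1)^2,
\]
in which $m$ is described as follows. Let $L$ be a perfectoid field over $\F$, and let $\mathbf B^+(L)$ be the Fargues--Fontaine completion of $W(\cO_L)[1/p]$. If $m$ sends the $L$-point $(t_0,t_1)$ to the point with $X$-coordinates $(x_0,x_1)$, then $F(t_0)F(t_1)=F(x_0,x_1)$ in $\mathbf B^+(L)$, where
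\[
F(t):=\sum_{j\in\Z}[t^{q^{-j}}]p^j,\qquad
F(x_0,x_1):=\sum_{j\in\Z}[x_0^{p^{-2j}}]p^{2j}+\sum_{j\in\Z}[x_1^{p^{-2j-1}}]p^{2j+1}.
\]
\item[(B)] (\cite[Prop.~2.4.4, Thm.~2.5.1, \S~2.7]{BHHMS}.) One has
\[
m^{-1}(U_0\cap U_1)=\coprod_{n\in\Z}C_n,\qquad C_n:=\{|T_1|=|T_0|^{p^{2n-1}}\},
\]
and this space is a pro-\'etale $G$-torsor over $U_0\cap U_1$. By descent, the $G$-invariant sections over it of an equivariant vector bundle form a projective $A_\infty$-module of the same rank.
\item[(C)] (\cite[Lemma~2.1.5]{BHHMS}.) Let $\rho$ be an absolutely irreducible representation of $\Gal(\overline K/K)$ of dimension $d$. Its Lubin--Tate $(\varphi_q,\ok^\times)$-module over $\F\ppar T$ has a basis $e_0,\dots,e_{d-1}$ such that, for some $h\in\Z$ and $\lambda\in\F^\times$,
\[
\varphi_q(e_j)=e_{j+1}\quad(j<d-1),\qquad\varphi_q(e_{d-1})=\lambda T^{-h(q-1)}e_0,
\]
and $a(e_j)\in\F\bbra T^\times e_j$ for all $a\in\ok^\times$.
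\end{enumerate}

Extending scalars to $\F\ppar{T^{p^{-\infty}}}$ turns the Lubin--Tate module of a representation $\rho$ into a $K^\times$-equivariant vector bundle $\cV_\rho$ on $\Spa\F\ppar{T^{p^{-\infty}}}$. If $\rhob$ is irreducible (hence absolutely irreducible, $\F$ being large), then $\cF:=\cV_{\rhob}\boxtimes\cV_{\rhob}$. If $\rhob$ is reducible, split or not, with constituents $\chi_1,\chi_2$, then $\cF$ is the middle graded piece of $\cV_{\rhob}\boxtimes\cV_{\rhob}$, that is,
\[
\cF:=(\cV_{\chi_1}\boxtimes\cV_{\chi_2})\oplus(\cV_{\chi_2}\boxtimes\cV_{\chi_1}).
\]
In both cases $D\ne0$ by (B).

The group $P$ acts on $D$ and on $H^0(\zlt,\cF)$: the matrix $\smatr a001$ acts as $(a,1)$, and $\smatr1b01$ as multiplication by $u_b\in\Lambda$, where $u_{b/p}:=\varphi^{-1}(u_b)$. This action commutes with $\gamma$, so $P$ and $\Lambda$ act on
\[
Q:=H^0(\zlt,\cF)/(\gamma-1)H^0(\zlt,\cF)=H^1(\gamma^\Z,H^0(\zlt,\cF)),
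\]
which contains the target of \eqref{eq:partial}.

Finally we spell out the definition of $\partial$. Vector bundles on the quasi-Stein space $\zlt$ have no higher cohomology \cite[Thm.~2.6.5]{KL}, so any $s\in D$ can be written as
\begin{equation}\label{eq:split}
s=g_0-g_1,\qquad g_i\in H^0(m^{-1}(U_i),\cF).
\end{equation}
For $\sigma\in G$, the sections $(\sigma-1)g_0$ and $(\sigma-1)g_1$ glue to a global section, and $\delta(s)$ is the class of the resulting cocycle. Thus \emph{$\partial(s)\in Q$ is the class of the global section which equals $(\gamma-1)g_i$ on $m^{-1}(U_i)$.} The map $\partial$ is $\Lambda$-linear and commutes with $\ok^\times$. It commutes with $(p,1)$ up to a sign, which comes from the exchange of $U_0$ and $U_1$. Its image is therefore stable under $P$.

\subsection{Laurent expansions}\label{sec:laurent}

We normalize the Gauss valuations on $\cF$ so that $\gamma$ simply translates them.

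In the situation of (C), put
\[
\deg(T^ae_j):=a-q^j\,\frac{h(q-1)}{q^d-1}\qquad(a\in\Z[1/p]).
\]
Then $\varphi_q$ permutes the lines $\F\cdot T^ae_j$ and multiplies degrees by $q$. The bundle $\cF$ has a basis consisting of products $e\otimes e'$ of such basis vectors. We call $\mu=T_0^aT_1^b\,e\otimes e'$, with $a,b\in\Z[1/p]$, a \emph{monomial} of $\cF$, and we call $d_0(\mu):=\deg(T^ae)$ and $d_1(\mu):=\deg(T^be')$ its \emph{degrees}. Likewise, the monomials of the structure sheaf are the $T_0^aT_1^b$, with degrees $a$ and $b$. For $n\in\Z$ we set
\[
v_n(\mu):=p^{1-n}d_0(\mu)+p^n d_1(\mu).
\]

The space $\zlt$ is the perfectoid punctured open unit disc over $\F\ppar{T_0^{p^{-\infty}}}$ with coordinate $T_1$. It is the union of the closed annuli
\[
Z_{[k,l]}:=\{|T_0|^{p^{2l-1}}\le|T_1|\le|T_0|^{p^{2k-1}}\}\qquad(k\le l\text{ in }\Z),
\]
and $C_n=Z_{[n,n]}$. By the usual description of functions on an annulus, the sections of $\cF$ (or of $\cO$) on $Z_{[k,l]}$ are the formal sums $g=\sum_\mu c_\mu\mu$, $c_\mu\in\F$, with the following property: for each integer $n\in[k,l]$ and each real $B$, only finitely many $\mu$ satisfy $c_\mu\ne0$ and $v_n(\mu)\le B$. Restricting to a smaller annulus does not change the coefficients. We say that $\mu$ \emph{occurs} in $g$ if $c_\mu\neq0$, and we let $v_n(g)$ be the minimum of $v_n(\mu)$ over these $\mu$, with $v_n(0):=+\infty$. For a section on a larger open set, $v_n$ refers to its restriction to $C_n$.

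One has $v_n(fg)=v_n(f)+v_n(g)$ for a function $f$, and $H^0(\zlt,\cF)$ is complete for the family $(v_n)_{n\in\Z}$. A function on $Z_{[n,n+1]}$ with $v_n\ge0$ and $v_{n+1}\ge0$ is bounded by $1$, since each of its monomials is.

The element $\gamma$ multiplies $d_0$ by $q$ and $d_1$ by $q^{-1}$. It therefore carries sections on $Z_{[k,l]}$ to sections on $Z_{[k+2,l+2]}$, and
\begin{equation}\label{eq:shift}
v_{n+2}(\gamma g)=v_n(g).
\end{equation}
Also, $\tau$ carries sections on $C_n$ to sections on $C_{1-n}$. Hence $G$ permutes the $C_n$ transitively, and a nonzero element of $D$ is nonzero on every $C_n$.

\subsection{The leading terms of \texorpdfstring{$Y_0$ and $Y_1$}{Y0 and Y1}}

We show that on each annulus $Z_{[n,n+1]}$ one of the $Y_i$ is close to a monomial. From now on the indices of $X_n$, $Y_n$, $U_n$ and $g_n$ are read modulo $2$. For $n\in\Z$ let
\[
M_n:=T_0^{p^n}T_1^{p^{-n}},\qquad\text{so that}\qquad v_n(M_n)=v_{n+1}(M_n)=p+1 .
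\]

\begin{lem}\label{lem:leading}
Let $n\in\Z$.
\begin{enumerate}
\item There is $\kappa_n\in\F^\times$ such that $v_k(Y_n-\kappa_nM_n)>p+1$ for $k\in\{n,n+1\}$. In particular $v_k(Y_0)=v_k(Y_1)=p+1$ for all $k\in\Z$.
\item We have $Z_{[n,n+1]}\subseteq m^{-1}(U_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We begin by proving
\begin{equation}\label{eq:X}
v_k(X_n-M_n)>p+1\qquad\text{for }k\in\{n,n+1\}.
\end{equation}
The automorphism $(p,1)$ sends $X_n-M_n$ to $(X_{n+1}-M_{n+1})^p$, and $v_{k+1}((p,1)f)=p\,v_k(f)$. So we may assume $n=0$. Then $v:=v_k$ satisfies $\{v(T_0),v(T_1)\}=\{1,p\}$.

Let $L$ be the completion for $v$ of the fraction field of $\F\bbra{T_0^{p^{-\infty}},T_1^{p^{-\infty}}}$. By (A), we have $F(T_0)F(T_1)=F(X_0,X_1)$ in $\mathbf B^+(L)$. This ring has a continuous Gauss valuation $w$, given on finite sums, and hence on convergent series, by
\[
w\Big(\sum_j[z_j]p^j\Big)=\min_j\big(v(z_j)+jp\big)
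\]
(see \cite[\S\S~1.4, 1.10]{FF}). For $j\ne0$ we have $q^{-j}v(T_i)+jp>v(T_i)$. Indeed, for $j>0$ this follows from $v(T_i)\le p$, and for $j<0$ from $v(T_i)\ge1$ and $q^{|j|}-1\ge|j|(q-1)>|j|p$. Hence $w(F(T_i)-[T_i])>v(T_i)$, and multiplying gives
\[
w\big(F(X_0,X_1)-[M_0]\big)>p+1 .
\]
In particular $v(X_0)\ge w(F(X_0,X_1))=p+1$, so $X_0/M_0\in\cO_L$. Teichm\"uller lifts are additive modulo $p$, so $[X_0]-[M_0]-[X_0-M_0]$ lies in $p[M_0]W(\cO_L)$. Subtracting this element, we get
\[
w\big(F(X_0,X_1)-[X_0]+[X_0-M_0]\big)>p+1 .
\]
The series on the left is $F(X_0,X_1)$ with its term $[X_0]$ replaced by $[X_0-M_0]$. The formula for $w$ now gives \eqref{eq:X}.

By \eqref{eq:X}, $v_k(X_0)=v_k(X_1)=p+1$ for all $k$. Thus $v_k\ge2(p+1)$ on $(X_0,X_1)^2$, and (i) follows from $Y_n\in\F^\times X_n+(X_0,X_1)^2$.

(ii) By (i) and the geometric series, $Y_n$ is invertible on $Z_{[n,n+1]}$. The quotient $Y_{n+1}/Y_n$ has $v_n=v_{n+1}=0$, so $|Y_{n+1}|\le|Y_n|\ne0$ on this annulus.
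\end{proof}

\section{The image of \texorpdfstring{$\partial$}{the connecting map}}

We show that the image of $\partial$ is smooth, and then that it is nonzero.

\subsection{Smoothness}

Smoothness holds on all of $Q$, because $(\gamma-1)H^0(\zlt,\cF)$ is open in $H^0(\zlt,\cF)$.

\begin{lem}\label{lem:open}
If $g\in H^0(\zlt,\cF)$ and $v_0(g)>0$, then the class of $g$ in $Q$ is zero.
\end{lem}

\begin{proof}
Write $g=g^++g^-$, where $g^+$ collects the terms with $p\,d_0(\mu)\ge d_1(\mu)$. The identity
\[
2v_n(\mu)=(p^{-n}+p^n)\,v_0(\mu)+(p^{-n}-p^n)\big(p\,d_0(\mu)-d_1(\mu)\big)
\]
shows that $v_n(g^+)\to+\infty$ as $n\to-\infty$, and $v_n(g^-)\to+\infty$ as $n\to+\infty$. By \eqref{eq:shift}, the series $\sum_{j<0}\gamma^jg^--\sum_{j\ge0}\gamma^jg^+$ therefore converges for every $v_n$. Applying $\gamma-1$ to its sum gives $g$.
\end{proof}

\begin{prop}\label{prop:smooth}
Every element of $Q$ is killed by a power of $(Y_0,Y_1)$, and $P$ acts smoothly on $Q$.
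\end{prop}

\begin{proof}
Let $g\in H^0(\zlt,\cF)$. Since $v_0(Y_i)>0$, Lemma~\ref{lem:open} shows that a power of $(Y_0,Y_1)$ kills the class of $g$. For $b\in\ok$ we have $u_{p^kb}-1=(u_b-1)^{p^k}\in(Y_0,Y_1)^{p^k}$, so $\smatr1{p^k\ok}01$ fixes this class for large $k$.

For $a\in\ok^\times$, by (C), the element $(a,1)$ multiplies each monomial by a unit of $\F\bbra{T_0^{p^{-\infty}}}$. For a fixed monomial this unit tends to $1$ as $a\to1$, by continuity of the action on the Lubin--Tate module. Only finitely many monomials occurring in $g$ have $v_0\le0$. Hence $v_0((a,1)g-g)>0$ for $a$ near $1$, and Lemma~\ref{lem:open} applies again.
\end{proof}

\subsection{A residue formula}

We give a linear relation satisfied by the Laurent coefficients of the elements of $\ker\partial$. For $s\in D$ and a monomial $\mu$ of $\cF$, let $c_n(s,\mu)\in\F$ be the coefficient of $\mu$ in $s|_{C_n}$.

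\begin{prop}\label{prop:residue}
Let $s\in\ker\partial$ and let $\mu$ be a monomial whose two degrees are negative. Then $c_n(s,\mu)=0$ for all but finitely many $n$, and
\[
\sum_{n\in\Z}(-1)^n\,c_n(s,\mu)=0 .
\]
\end{prop}

\begin{proof}
Write $s=g_0-g_1$ as in \eqref{eq:split}. As $\partial(s)=0$, there is a global section $g$ with $(\gamma-1)g_i=(\gamma-1)g$ on $m^{-1}(U_i)$ for both $i$. Replacing $g_i$ by $g_i-g$, we may assume that $g_0$ and $g_1$ are $\gamma$-invariant.

By Lemma~\ref{lem:leading}(ii), $g_n$ is defined on $Z_{[n,n+1]}$. Let $b_n$ be the coefficient of $\mu$ in its expansion there. By \eqref{eq:shift}, $v_n(g_n)$ depends only on the parity of $n$, whereas $v_n(\mu)\to-\infty$ as $|n|\to\infty$. So $b_n=0$ for large $|n|$. The circle $C_n$ lies in both $Z_{[n-1,n]}$ and $Z_{[n,n+1]}$, and $(-1)^ns=g_n-g_{n-1}$ on it. Therefore $(-1)^nc_n(s,\mu)=b_n-b_{n-1}$, and the sum telescopes.
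\end{proof}

\subsection{Nonvanishing}\label{sec:nonzero}

We produce elements of $D$ which violate the residue formula, and deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Choose a monomial $\mu$ occurring in $s|_{C_0}\ne0$ with $v_0(\mu)=v_0(s)$. Put
\[
M:=M_{-1}M_0=T_0^{1+1/p}T_1^{1+p},\qquad s':=(Y_0Y_1)^{-N}s\in D,\qquad\mu':=M^{-N}\mu .
\]

By Lemma~\ref{lem:leading}(i), on $C_0$ we have $Y_0Y_1=\kappa M(1+\varepsilon)$ with $\kappa\in\F^\times$ and $v_0(\varepsilon)>0$. Since $v_0(\mu)$ is minimal, the factor $(1+\varepsilon)^{-N}$ does not affect the coefficient of $\mu$ in $s|_{C_0}$. Hence
\[
c_0(s',\mu')=\kappa^{-N}c_0(s,\mu)\ne0 .
\]

Now let $n\ne0$. By \eqref{eq:shift}, $v_n(s)$ takes at most two values. So there is a constant $B$, independent of $n$ and $N$, such that $v_n(s)-v_n(\mu)\ge-Bp^{|n|}$. We also have $v_n(Y_0Y_1)=2(p+1)$ and $v_n(M)=(p+1)(p^n+p^{-n})$. As $p^n+p^{-n}-2=p^{|n|}(1-p^{-|n|})^2\ge p^{|n|}/4$, we obtain
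\begin{align*}
v_n(s')-v_n(\mu')&=N(p+1)(p^n+p^{-n}-2)+v_n(s)-v_n(\mu)\\
&\ge p^{|n|}\big(N(p+1)/4-B\big).
\end{align*}
If $N(p+1)>4B$ this is positive, so $c_n(s',\mu')=0$ for all $n\ne0$.

For large $N$, both degrees of $\mu'$ are negative, and we have just seen that the sum $\sum_n(-1)^nc_n(s',\mu')$ has exactly one nonzero term. By Proposition~\ref{prop:residue}, $\partial(s')\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V:=\partial(D)\subseteq Q$. It is a smooth representation of $P$ by Proposition~\ref{prop:smooth}, and $V\ne0$ by Theorem~\ref{thm:explicit}, since $D\ne0$. As $Y_i$ is invertible on $D$ and $\partial$ is $\Lambda$-linear, we have $Y_iV=V$ for $i\in\{0,1\}$. So no power of $Y_i$ kills $V$, although each element of $V$ is killed by a power of $(Y_0,Y_1)$ (Proposition~\ref{prop:smooth}). Thus the torsion of $V$ is unbounded, and $V$ cannot be finite-dimensional.
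\end{proof}

\begin{rem}
The same proof applies with $\cO_{\zlt}$ in place of $\cF$. It gives the nonvanishing statement of \cite[Prop.~4.4.4]{Local} for all $p$, including the case $p=2$ anticipated in \cite[Rk.~4.4.5]{Local}.
\end{rem}

\end{document}
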